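\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
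\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Demazure characters times Schur polynomials]{Schubert filtrations for products of Demazure characters and Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the shape $\nu$ governs whether the product of a Demazure character and a Schur polynomial $s_\nu(x_1,\ldots,x_k)$ is a nonnegative sum of Schubert characters. If $\nu_3\le1$, or if $\nu_2\le 2$ and $\nu_4\le1$, then in every rank the underlying tensor product of modules has a Schubert filtration. If $\nu$ contains $(2,2,2,2)$ or $(3,3,3)$, then the expansion fails for some Demazure character. This corrects a theorem of Assaf, lifts it to modules, and decides every shape other than $(a,b,2,1^c)$ with $b\ge3$. The proof rests on a new vanishing theorem for positroid varieties.
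\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $G=GL_n(\C)$ act on $V=\C^n$, and let $B$ be the subgroup of upper triangular matrices. Each weight $\beta\in\Z^n$ is extremal in one simple module $V(\lambda)$, and its weight space generates a $B$-submodule, the \emph{Demazure module} $D_\beta$, with character $\key_\beta$. A sum of Demazure submodules of one $V(\lambda)$ is a \emph{Schubert module}, and its character is a \emph{Schubert character}. Schubert characters are nonnegative sums of the \emph{Demazure atoms} $\atom_\gamma$.

Polo \cite{Pol89} asked whether $D_\beta\otimes D_\alpha$ always has a \emph{Schubert filtration}, that is, a filtration whose quotients are Schubert modules. This would imply the conjecture of Reiner and Shimozono, recorded by Pun \cite{Pun16}, that $\key_\beta\key_\alpha$ is atom positive. Hodges \cite{Hod26} recently disproved atom positivity in $28$ variables. He also reports earlier counterexamples to the existence of Schubert filtrations, due to van der Kallen and to Stembridge.

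Neither factor in the examples of Hodges is a Schur polynomial. For $k\le n$, let $V_k\subseteq V$ be spanned by the first $k$ basis vectors. The Schur module $S_\nu V_k$ is a Demazure module with character $s_\nu(x_1,\ldots,x_k)$. The main theorem of Assaf \cite{Ass21} asserts that, for every $\beta\in\Z_{\ge0}^n$ and every partition $\nu$,
\begin{equation}
  \key_\beta(x_1,\ldots,x_n)\, s_\nu(x_1,\ldots,x_k)=\sum_\Gamma a^\Gamma_{\beta,\nu}\,\key_\Gamma
  \quad\text{with } a^\Gamma_{\beta,\nu}\in\Z_{\ge0},
  \label{e:claim}
\end{equation}
where the $\key_\Gamma$ are Schubert characters, and hence that this product is atom positive.

Several cases were known before. For $k=n$, and for $\nu=(m^k)$, Mathieu's theorem \cite{Mat89} gives a filtration by Demazure modules. Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11} give a combinatorial rule for $k=n$. Assaf and Quijada \cite{AQ} give a signed Demazure expansion for $\nu=(1)$ and any $k$. Kouno \cite{Kou20} and Assaf, Dranowski and Gonz\'alez \cite{ADG} determine when a tensor product of Demazure crystals splits into Demazure crystals.

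In this paper, we show that \eqref{e:claim} holds for a large family of shapes, where it comes from a filtration of modules, and fails for all shapes containing one of two small rectangles. Our partitions are weakly decreasing. Call $\nu$ \newword{admissible} if
\[ \nu_3\le 1,\qquad\text{or}\qquad \nu_2\le2\ \text{ and }\ \nu_4\le1 . \]
Hooks and two-row shapes are admissible, as is every partition of size at most $7$.

\begin{maintheorem}
  If $\nu$ is admissible, then $D_\beta\otimes S_\nu V_k$ has a Schubert filtration for all $k\le n$ and all $\beta$. For given $k$ and $n$, it suffices that every $\eta\subseteq\nu$ with $\eta_1\le n-k$ be admissible.
  \label{thm:A}
\end{maintheorem}

\begin{maintheorem}
  Let $n=|\nu|$. If $\nu\supseteq(2,2,2,2)$, put $k=n-2$. If $\nu\supseteq(3,3,3)$ and $\nu_4\le1$, put $k=n-3$. In either case, there is $\beta\in\Z^n_{\ge0}$ for which no expansion \eqref{e:claim} exists.
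  \label{thm:B}
\end{maintheorem}

Thus the main theorem of \cite{Ass21} is false as stated, already for $\nu=(2,2,2,2)$, $k=6$ and $n=8$. We use no result of that paper. Together, the two theorems give the following sharp statements, in which filtrations and expansions are required for all $\beta$ and for all $k\le n$ under consideration.

\begin{corollary*}
  Each statement holds both for Schubert filtrations and for \eqref{e:claim}.
  \begin{enumerate}
  \item They exist for all $\nu$ with $\nu_{p+1}\le q$ if and only if $p\le2$ and $q\le1$.
  \item They exist for all $\nu$ of size $m$ if and only if $m\le7$.
  \item If $\nu_3\neq2$ or $\nu_2\le2$, and in particular if $\nu$ is a rectangle, they exist if and only if $\nu$ contains neither $(2,2,2,2)$ nor $(3,3,3)$.
  \item For $n\le k+1$ they exist for every $\nu$. For $n=k+2$ they exist if and only if $\nu$ does not contain $(2,2,2,2)$.
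  \end{enumerate}
\end{corollary*}

This falls short of a full classification by one family, the shapes $(a,b,2,1^c)$ with $b\ge3$; see Section~\ref{sec:remaining}. We give no counting rule for the multiplicities, and Theorem~\ref{thm:B} makes no claim about atom positivity.

Our proofs are geometric. We first reduce Theorem~\ref{thm:A} to a vanishing theorem for Schur functors of tautological bundles on positroid varieties. Vanishing theorems of this kind for torus orbit closures and for matroids are due to Berget and Fink \cite{BF} and to Eur \cite{Eur}. For $\nu_3\le1$, we show that any bound on the degree of nonzero cohomology implies a strictly better one. The argument adapts three ideas from elsewhere: Brion's method of spreading a bad locus by minimal parabolic subgroups \cite{Bri03}, Teleman's weight estimates for local cohomology \cite{Tel00}, and the T-duality of positroid cells \cite{ABCGPT,LPW}. The smallest example in Theorem~\ref{thm:B} is built on the positroid known in physics as the four-mass box \cite{ABCGPT}.

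\section{Demazure modules and positroid varieties}
\label{sec:background}

In this section, we give a criterion for Schubert filtrations in terms of Richardson varieties, and we collect the facts we need about their projections to Grassmannians. Modules are rational and finite dimensional, and $T\subset B$ is the diagonal torus.

\subsection{Filtrations}
\label{sec:filtrations}

For $\gamma,\delta$ in one $\mathfrak{S}_n$-orbit, write $\gamma\preceq\delta$ if $D_\gamma\subseteq D_\delta$. The \newword{atom module} $A_\delta=D_\delta/\sum_{\gamma\prec\delta}D_\gamma$ has character $\atom_\delta$. It is generated in weight $\delta$, and its other weights have smaller Euclidean length. For a lower order ideal $\Gamma$, the Schubert module $D_\Gamma=\sum_{\gamma\in\Gamma}D_\gamma$ has character $\key_\Gamma=\sum_{\gamma\in\Gamma}\atom_\gamma$. An \newword{atom filtration} is one whose quotients are atom modules; its dual is a relative Schubert filtration in the sense of \cite{vdK89}. For example, $V(\lambda)/D_\beta$ has an atom filtration.

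\begin{theorem}[\cite{vdK89,Mat89}; see \cite{vdK93}]
  The following hold.
  \begin{enumerate}[label=(\roman*)]
  \item A $B$-module $N$ has an atom filtration if and only if $H^i(B,N^*\otimes D_\gamma^*)=0$ for all $i>0$ and all $\gamma\in\Z^n$.
  \item $\mathrm{Ext}^1_B(A_\gamma,A_\delta)=0$ whenever $\delta$ is shorter than $\gamma$.
  \item For a $G$-module $E$, the module $E\otimes D_\gamma$ is filtered by Demazure modules.
  \end{enumerate}
  \label{thm:vdK}
\end{theorem}

By (i) and (iii), tensoring with a $G$-module preserves the existence of an atom filtration. The next lemma is a form of a criterion of Polo \cite{Pol89}.

\begin{lemma}
  Let $M$ be a $B$-submodule of a $G$-module $E$. If $N=E/M$ has an atom filtration, then $M$ has a Schubert filtration.
  \label{lem:polo}
\end{lemma}

\begin{proof}
  Call a weight of $E$ long if its length is maximal, and let $E'$ be the sum of the simple submodules with long highest weight. By Theorem~\ref{thm:vdK}(ii), we may reorder the filtration of $N$ so that the $A_\gamma$ with $\gamma$ long come first. They form the submodule $N'$ generated by the long weight spaces of $N$, which is the image of $E'$. Hence $M'=M\cap E'$ has character $\sum_{\gamma\text{ long}}(\dim M_\gamma)\atom_\gamma$.

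  A composition series of $E'$ induces a filtration of $M'$ with quotients $M_i\subseteq V(\lambda_i)$. The long weights of $M_i$ form a lower order ideal $\Gamma_i$, and $M_i\supseteq D_{\Gamma_i}$. Since $\sum_i\key_{\Gamma_i}=\ch M'$, each inclusion is an equality. Now apply induction to $M/M'\subseteq E/E'$, whose quotient $N/N'$ has an atom filtration.
\end{proof}

\subsection{Richardson varieties}
\label{sec:richardson}

Let $\cX=G/B$, with Schubert varieties $X_u$ and opposite Schubert varieties $X^v$. A \newword{Richardson variety} is a nonempty intersection $X_u\cap X^v$. This intersection is reduced, and the two structure sheaves have no higher Tor \cite{Bri05}. Put $\cL(M)=G\times^BM$ and $L_\lambda=\cL(\C_{-\lambda})$. For $\lambda$ dominant, $H^0(X_u,L_\lambda)=D_{u\lambda}^*$ and the higher cohomology vanishes.

\begin{theorem}[\cite{Mat00,LS03}]
  For $\lambda$ dominant, the sheaf $\cO_{X_u}\otimes L_\lambda$ has a finite filtration whose quotients are structure sheaves of Schubert varieties.
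  \label{thm:chevalley}
\end{theorem}

Let $Y$ be a projective homogeneous $G$-variety, possibly a point. Let $\cE$ be an equivariant coherent sheaf on $\cX\times Y$; it is necessarily flat over $\cX$. Put
\[ Z_{u,v}=G\cdot(\{B\}\times X_u\times X_v)\subseteq\cX^3 . \]
Pull $\cE$ back to $Z_{u,v}\times Y$ using the first copy of $\cX$, and then take the derived pushforward that forgets this copy. The result is an equivariant complex $\cF_{u,v}$ on $\cX^2\times Y$. The orbit of $(B,w_0B)$ is open in $\cX^2$. Over this point, $\cF_{u,v}$ restricts to $\mathbf{R}p_*(\cE|_{R\times Y})$, where $R=X_{u^{-1}}\cap w_0X_{v^{-1}}$ and $p$ is the projection to $Y$.

Let $\pi_i$ be the $\PP^1$-bundle on $\cX^2\times Y$ given by $G/B\to G/P_i$ in the first factor. The projection of $X_u$ to its image in $G/P_i$ is cohomologically trivial, so
\begin{equation}
  \pi_i^*\mathbf{R}\pi_{i*}\cF_{u,v}\cong
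  \begin{cases}\cF_{us_i,v}&\text{if }us_i>u,\\ \cF_{u,v}&\text{if }us_i<u.\end{cases}
  \label{e:hecke}
\end{equation}
The same holds for $v$ and the second factor.

\begin{lemma}
  Suppose that for every Richardson variety $R$ and every $i>d$, the sheaf $R^ip_*(\cE|_{R\times Y})$ vanishes on a dense open subset of $Y$. Then $\cH^i(\cF_{u,v})=0$ for all $u,v$ and all $i>d$. In particular, these direct images vanish on all of $Y$.
  \label{lem:spread}
\end{lemma}

\begin{proof}
  Let $m$ be the largest degree in which some $\cF_{u,v}$ has cohomology. Among the pairs with $\cH=\cH^m(\cF_{u,v})\ne0$, choose one with $\ell(u)+\ell(v)$ maximal.

  If $us_i<u$, then $\cH$ is a pullback along $\pi_i$. If $us_i>u$, then by \eqref{e:hecke} the complex $\mathbf{R}\pi_{i*}\cF_{u,v}$ has no cohomology in degrees $\ge m$. The spectral sequence with terms $R^a\pi_{i*}\cH^b(\cF_{u,v})$ has two columns and degenerates, so $\mathbf{R}\pi_{i*}\cH=0$. By the resolution of the relative diagonal, $\cH$ is then a pullback twisted by $\cO_{\pi_i}(-1)$.

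  In both cases the support of $\cH$ is a union of fibers of $\pi_i$. This holds for every $i$ and for both copies of $\cX$. The support is also nonempty and $G$-stable, so it is all of $\cX^2\times Y$. Restricting to $(B,w_0B)$ gives $m\le d$.
\end{proof}

\begin{proposition}
  Let $K$ be a $B$-module with $H^{>0}(R,\cL(K))=0$ for every Richardson variety $R$. Then $K^*\otimes D_\beta$ has an atom filtration for every $\beta$.
  \label{prop:criterion}
\end{proposition}

\begin{proof}
  Take $Y$ to be a point and $\cE=\cL(K)$. By Lemma~\ref{lem:spread}, every $\cF_{u,v}$ lies in degrees $\le0$. Apply \eqref{e:hecke} along reduced words for $w$ and $w'$. This identifies $\mathbf{R}\Gamma(\cF_{u,v}\otimes^{\mathbf{L}}\cO_{X_w\times X_{w'}})$ with the derived fiber at $(B,B)$ of some $\cF_{u',v'}$, so it too lies in degrees $\le0$. By Theorem~\ref{thm:chevalley}, the same is true of
  \[ \mathbf{R}\Gamma\bigl(\cX^2,\cF_{u,v}\otimes(L_\lambda\boxtimes L_\mu)\bigr)
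     =\mathbf{R}\Gamma\bigl(\cX,\cL(K\otimes D_{u\lambda}^*\otimes D_{v\mu}^*)\bigr) \]
  for all dominant $\lambda,\mu$. Taking $G$-invariants gives $H^{>0}(B,K\otimes D_{u\lambda}^*\otimes D_{v\mu}^*)=0$, and Theorem~\ref{thm:vdK}(i) applies.
\end{proof}

\subsection{Positroid varieties}
\label{sec:positroid}

On $\Gr(k,n)$ we have the tautological sequence $0\to\cS\to V\otimes\cO\to\cQ\to0$, and $\cO(1)=\det\cS^*$. The pullback of $\cS$ to $\cX$ is $\cL(V_k)$. For $F\in\Gr(k,n)$ and integers $a\le b$, let $\rk_F[a,b]$ be the rank of the functionals $e_a^*,\ldots,e_b^*$ on $F$, with indices read modulo $n$.

\begin{definition}[\cite{KLS13}]
  Let $f:\Z\to\Z$ be a bijection with $f(i+n)=f(i)+n$, $i\le f(i)\le i+n$ and $\sum_{i=1}^n(f(i)-i)=kn$. Its \newword{positroid variety} is
  \[ \Pi_f=\bigl\{F\in\Gr(k,n)\ \big|\ \rk_F[a,b]\le\#\{i\in[a,b]\mid f(i)>b\}\text{ for all }a\le b\bigr\}. \]
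\end{definition}

\begin{theorem}[\cite{KLS13,KLS14,BC12}]
  The following hold.
  \begin{enumerate}[label=(\roman*)]
  \item The positroid varieties are exactly the irreducible closed sets defined by upper bounds on the ranks $\rk_F[a,b]$. Their intersections are reduced.
  \item Each positroid variety $\Pi$ has rational singularities. For $m\ge0$, we have $H^{>0}(\Pi,\cO(m))=0$, and every section of $\cO(m)$ extends to $\Gr(k,n)$.
  \item The positroid varieties are exactly the images of Richardson varieties. If $R$ maps onto $\Pi$, then the derived pushforward of $\cO_R$ is $\cO_\Pi$.
  \item If $\Pi\subseteq\Pi'$, then there are Richardson varieties $R\subseteq R'$ mapping onto them.
  \end{enumerate}
  \label{thm:KLS}
\end{theorem}

The last claim of (iii) is stated in \cite[Thm~4.5]{KLS14} for birational projections, but the proof there does not use birationality. By (i), the \newword{duality} $F\mapsto F^\perp$ takes positroid varieties in $\Gr(k,n)$ to those in $\Gr(n-k,n)$. It exchanges $\cS^*$ with $\cQ$, and $\cQ^*$ with $\cS$.

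Let $\cK_\nu$ be the kernel of $S_\nu V^*\otimes\cO\to S_\nu\cS^*$. The Schur complex \cite{ABW82} is a resolution
\begin{equation}
  0\to C_{|\nu|}\to\cdots\to C_1\to\cK_\nu\to0,\qquad
  C_j=\bigoplus_{\eta\subseteq\nu,\ |\eta|=j}S_{\eta'}\cQ^*\otimes S_{\nu/\eta}V^*,
  \label{e:schurcx}
\end{equation}
where $\eta'$ is the conjugate partition.

\section{A vanishing theorem}
\label{sec:vanishing}

In this section, we bound the cohomology of the terms of \eqref{e:schurcx} on positroid varieties. We first reduce to $n\le|\eta|$, and then bound the cohomological degree in terms of $n$.

\subsection{Deleting coordinates}
\label{sec:deletion}

Coordinates that do not occur in a weight can be removed.

\begin{lemma}
  If $H^i(\Pi,S_\eta\cQ^*)\neq0$ for a positroid variety $\Pi\subseteq\Gr(k,n)$ with $n>|\eta|$, then the same holds for a positroid variety in $\Gr(k,n-1)$ or $\Gr(k-1,n-1)$.
  \label{lem:delete}
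\end{lemma}

\begin{proof}
  Grade $T$-modules by $\Z^n$, giving $e_j^*$ degree $1$ in coordinate $j$. A nonzero weight space of $H^i(\Pi,S_\eta\cQ^*)$ has total degree $|\eta|<n$, so its degree in some coordinate $j$ is at most $0$. From now on, degree refers to this coordinate. Let $V'$ be spanned by the other basis vectors. If $e_j\in F$ for all $F\in\Pi$, then $F\mapsto F\cap V'$ identifies $\Pi$ with a positroid variety in $\Gr(k-1,V')$ and preserves $\cQ$.

  Otherwise, let $t\in\C^*$ act by scaling $e_j$. As $t\to0$, a general point of $\Pi$ flows into $\Pi'=\Pi\cap\Gr(k,V')$. Thus $\Pi'$ is irreducible, and so it is a positroid variety. Choose an equivariant projective resolution $Z\to\Pi$, and consider its Bia{\l}ynicki-Birula cells for $t\to0$. The fixed component $Z_0$ in the open cell maps onto $\Pi'$. Let $\cE$ be an equivariant bundle on $Z$ whose fibers at fixed points have degrees $\ge0$. We claim that
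  \begin{equation}
    H^i(Z,\cE)_{\le0}=H^i\bigl(Z_0,(\cE|_{Z_0})_0\bigr).
    \label{e:BB}
  \end{equation}
  This is the standard estimate of \cite[\S2]{Tel00}. For a fixed component $Z_1$, let $N_+$ be its normal bundle in its cell, and let $N_-$ be the normal bundle of the cell. Both $N_+^*$ and $N_-$ have positive degrees. Up to a shift, the local cohomology of $\cE$ along the cell is filtered by the cohomology on $Z_1$ of
  \[ \cE\otimes\Sym N_+^*\otimes\Sym N_-\otimes\det N_- . \]
  This has positive degrees unless $N_-=0$, that is, unless $Z_1=Z_0$. The claim follows.

  Take first $\cE=\cO(m)$ with $m\gg0$. By \eqref{e:BB} and Theorem~\ref{thm:KLS}(ii), $\cO(m)$ has no higher cohomology on $Z_0$. Its sections there are polynomials in the Pl\"ucker coordinates that avoid $j$, so they come from $\Pi'$. Hence the derived pushforward of $\cO_{Z_0}$ is $\cO_{\Pi'}$. Take next $\cE=S_\eta\cQ^*$. On $\Gr(k,V')$, its degree $0$ part is the same Schur functor of the dual quotient bundle of $V'$. So \eqref{e:BB} gives $H^i(\Pi',S_\eta\cQ^*)\ne0$.
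\end{proof}

\subsection{Slices}
\label{sec:slices}

In this subsection $0<k<n$. Let $Y\subset\PP(V)\times\PP(V^*)$ consist of the pairs $(z,\xi)$ with $\xi(z)=0$. It is homogeneous of dimension $2n-3$.

\begin{definition}
  A \newword{slice} of a positroid variety $\Pi\subseteq\Gr(k,n)$ is
  \[ \Pi_{z,\xi}=\{F\in\Pi\mid z\in F\subseteq\ker\xi\} \]
  for a general point $(z,\xi)\in Y$. It is reduced, and it may be empty.
\end{definition}

Duality takes slices to slices.

\begin{lemma}
  Let $\cG$ be a $G$-equivariant bundle on $\Gr(k,n)$. Suppose $H^{>d}(\Pi_{z,\xi},\cG)=0$ for the slices of all positroid varieties in $\Gr(k,n)$. Then for all such $\Pi$ and all $a,c\ge0$,
  \[ H^i\bigl(\Pi,\Sym^c\cQ^*\otimes\wedge^a\cQ^*\otimes\cG(-1)\bigr)=0\quad\text{for } i\ge n+d. \]
  \label{lem:key}
\end{lemma}

\begin{proof}
  Let $P_\Pi\subseteq\Pi\times Y$ be the locus $z\in F\subseteq\ker\xi$. It is the fiber product over $\Pi$ of the bundles of lines $\PP(\cS)$ and $\PP(\cQ^*)$, and so has relative dimension $n-2$. By hypothesis, the direct images of $\cG$ under $P_\Pi\to Y$ vanish generically in degrees above $d$. Apply Lemma~\ref{lem:spread} to $\cG$ on the corresponding locus in $\cX\times Y$, using Theorem~\ref{thm:KLS}(iii). It shows that these direct images vanish everywhere. Thus for every line bundle $L$ on $Y$,
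  \[ H^i(P_\Pi,\cG\otimes L)=0\quad\text{for } i>2n-3+d. \]

  Take $L=\cO(-m-k,\,-c-n+k)$ with $m\ge0$. Its only direct image on $\Pi$ is in degree $n-2$, and equals $\Sym^m\cS\otimes\Sym^c\cQ^*(-2)$. Therefore
  \[ H^i\bigl(\Pi,\Sym^m\cS\otimes\Sym^c\cQ^*\otimes\cG(-2)\bigr)=0\quad\text{for } i\ge n+d. \]
  Finally, $\wedge^a\cQ^*\cong\wedge^b\cQ(-1)$ with $b=n-k-a$, and $\wedge^b\cQ$ has a left resolution with terms $\Sym^m\cS\otimes\wedge^{b-m}V$. The lemma follows.
\end{proof}

T-duality trades the condition $z\in F$ for a second hyperplane condition.

\begin{lemma}
  Let $\Pi\subseteq\Gr(k,n)$ have nonempty slices. There is a positroid variety $\Pi'\subseteq\Gr(k-1,n)$ such that the slices of $\Pi$ are isomorphic to the varieties
  \[ \{F'\in\Pi'\mid F'\subseteq\ker\xi_1\cap\ker\xi_2\},\qquad \xi_1,\xi_2\in V^*\text{ general}. \]
  If $\cS',\cQ'$ are the tautological bundles of $\Pi'$, then under this isomorphism $\cQ'\cong\cQ\oplus\cO$, and $\cS$ is an extension of $\cS'$ by $\cO$.
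  \label{lem:Tdual}
\end{lemma}

\begin{proof}
  Using $T$, we may take $z=(1,\ldots,1)$ and $\xi_1=\sum e_i^*$. Write $\Pi=\Pi_f$. Since some $F\in\Pi$ contains $z$, we have $f(i)>i$ for all $i$. So $g=f-1$ defines a positroid variety $\Pi'=\Pi_g\subseteq\Gr(k-1,n)$.

  Let $\Delta:V\to V$ be the cyclic difference map $(\Delta y)_i=y_{i+1}-y_i$. It has kernel $\C z$ and image $\ker\xi_1$. For $F\ni z$ and $a<b$, we have
  \begin{align*}
    \rk_F[a,b]&=1+\rk_{\Delta F}[a,b-1],\\
    \#\{i\in[a,b]\mid f(i)>b\}&=1+\#\{i\in[a,b-1]\mid g(i)>b-1\}.
  \end{align*}
  Hence $F\in\Pi_f$ if and only if $\Delta F\in\Pi_g$. The functionals vanishing on $z$ are exactly those of the form $\xi=\xi_2\circ\Delta$, and $F\subseteq\ker\xi$ if and only if $\Delta F\subseteq\ker\xi_2$. Both varieties are reduced, being general fibers, so $F\mapsto\Delta F$ is an isomorphism. The claims about bundles follow from $F/\C z\cong\Delta F$ and $V/F\cong\ker\xi_1/\Delta F$.
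\end{proof}

The varieties in Lemma~\ref{lem:Tdual} are the general fibers of the proper map to $V^*\times V^*$ from the total space of $\cQ'^*\oplus\cQ'^*$ over $\Pi'$. The target is affine. So by generic base change, for any bundle $\cG$ on $\Pi'$ and any $i$,
\begin{equation}
  H^i(\Pi',\Sym^a\cQ'\otimes\Sym^b\cQ'\otimes\cG)=0\text{ for all }a,b
  \ \Longrightarrow\ H^i(\Pi_{z,\xi},\cG)=0 .
  \label{e:generic}
\end{equation}

\subsection{Admissible shapes}
\label{sec:admissible}

Every partition contained in an admissible one is admissible.

\begin{theorem}
  Let $\Pi$ be a positroid variety and let $\eta\ne\varnothing$ be admissible. Then $H^i(\Pi,S_{\eta'}\cQ^*)=0$ for all $i\ge|\eta|$.
  \label{thm:vanishing}
\end{theorem}

\begin{proof}[Proof for $\eta_3\le1$]
  Fix $N$, and consider all positroid varieties with $n\le N$. Let $d\ge0$ be the least integer such that, for all of them and all nonempty $\eta$ with $\eta_3\le1$,
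  \begin{equation}
    H^i(\Pi,S_{\eta'}\cQ^*)=0\quad\text{for } i\ge|\eta|+d .
    \label{e:defect}
  \end{equation}
  It exists because the dimensions of these varieties are bounded. Suppose $d\ge1$.

  Let $\nu_3\le1$. By \eqref{e:schurcx} and \eqref{e:defect}, $H^{>d}(\Pi,\cK_\nu)=0$. Since $H^{>0}(\Pi,\cO)=0$, we get $H^{\ge d}(\Pi,S_\nu\cS^*)=0$. By duality, $H^{\ge d}(\Pi,S_\nu\cQ)=0$ for all our varieties $\Pi$. By Pieri's rule, a product of two symmetric powers and one exterior power of $\cQ$ is a sum of such bundles $S_\nu\cQ$. In Lemma~\ref{lem:Tdual}, $\wedge^b\cQ$ is a direct summand of $\wedge^b\cQ'$. So \eqref{e:generic} gives
  \begin{equation}
    H^{\ge d}(\Pi_{z,\xi},\wedge^b\cQ)=0\quad\text{for all slices and all } b.
    \label{e:slicebound}
  \end{equation}

  By minimality of $d$, there are $\Pi$ and $\eta$ with $H^i(\Pi,S_{\eta'}\cQ^*)\neq0$ for $i=|\eta|+d-1$. By Lemma~\ref{lem:delete}, we may assume $n\le|\eta|$. Since $i\ge1$, we have $0<k<n$. Put $c=|\eta|-\eta_1-\eta_2$ and $b=n-k-\eta_1$. By Pieri's rule, $S_{\eta'}\cQ^*$ is a direct summand of
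  \[ \Sym^c\cQ^*\otimes\wedge^{\eta_2}\cQ^*\otimes\wedge^{\eta_1}\cQ^*
     \cong\Sym^c\cQ^*\otimes\wedge^{\eta_2}\cQ^*\otimes\wedge^b\cQ(-1). \]
  By \eqref{e:slicebound} and Lemma~\ref{lem:key}, this bundle has no cohomology in degrees $\ge n+d-1$. But $i\ge n+d-1$, a contradiction. Hence $d=0$.
\end{proof}

By \eqref{e:schurcx}, the case just proved gives
\begin{equation}
  H^{>0}(\Pi,\cK_\nu)=0\quad\text{whenever }\nu_3\le1 .
  \label{e:hook}
\end{equation}
Equivalently, $S_\nu\cS^*$ has no higher cohomology on $\Pi$, and all its sections come from $S_\nu V^*$. The dual statement holds for $S_\nu\cQ$.

\begin{lemma}
  On every slice, $H^{>0}(\Pi_{z,\xi},\cQ^*)=0$.
  \label{lem:onebox}
\end{lemma}

\begin{proof}
  By duality, we may replace $\cQ^*$ by $\cS$. Let $\Pi'$ be as in Lemma~\ref{lem:Tdual}, and put $\cE=\Sym^a\cQ'\otimes\Sym^b\cQ'$. By the dual of \eqref{e:hook}, neither $\cE$ nor $\cE\otimes\cQ'$ has higher cohomology. Moreover, all sections of $\cE\otimes\cQ'$ come from $\Sym^aV\otimes\Sym^bV\otimes V$, and hence from $H^0(\cE)\otimes V$. So $H^{>0}(\Pi',\cE\otimes\cS')=0$. By \eqref{e:generic}, $\cO$ and $\cS'$ have no higher cohomology on the slice, and so neither does $\cS$.
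\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing} in the remaining case]
  Here $\eta=(a,2,2,1^c)$ with $a\ge2$. We use induction on $|\eta|$. By Lemma~\ref{lem:delete}, we may assume $n\le|\eta|=a+c+4$.

  Suppose $k\ge c+4$, so that $n-k\le a$. If $n-k<a$, then $S_{\eta'}\cQ^*=0$. If $n-k=a$, then $S_{\eta'}\cQ^*\cong S_{(c+2,2)}\cQ^*(-1)$ is a direct summand of $\Sym^{c+2}\cQ^*\otimes\cQ^*\otimes\cQ^*(-1)$. By Lemmas~\ref{lem:key} and~\ref{lem:onebox}, it has no cohomology in degrees $\ge n$, as required.

  Suppose $k\le c+3$. We claim that $H^{>0}(\Pi,\cK_\eta)=0$. If $k<c+3$, then $\cK_\eta$ is a trivial bundle. If $k=c+3$, then $S_\eta\cS^*=S_\theta\cS^*(1)$ with $\theta=(a-1,1,1)$. Let $R=X_u\cap X^v$ map onto $\Pi$. By Theorem~\ref{thm:chevalley} and Tor-independence, $\cO_R(1)$ is filtered by structure sheaves of Richardson varieties. So \eqref{e:hook} and Theorem~\ref{thm:KLS}(iii) give $H^{>0}(\Pi,\cK_\theta(1))=0$. Hence $S_\eta\cS^*$ has no higher cohomology on $\Pi$, and its sections lift to $S_\theta V^*\otimes H^0(\Pi,\cO(1))$. They therefore extend to $\Gr(k,n)$, where the space of sections is $S_\eta V^*$. This proves the claim.

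  Consider \eqref{e:schurcx} for $\eta$, and let $I_j$ be the image of the map leaving $C_j$. We have shown $H^{\ge1}(\Pi,I_1)=0$. By induction, $H^{\ge j}(\Pi,C_j)=0$ for $j<|\eta|$. The sequences $0\to I_{j+1}\to C_j\to I_j\to0$ now give $H^{\ge j}(\Pi,I_j)=0$ for all $j\le|\eta|$. Since $I_{|\eta|}=S_{\eta'}\cQ^*$, we are done.
\end{proof}

\section{Products with Schur polynomials}
\label{sec:products}

In this section, we prove the two main theorems and describe the case left open.

\subsection{Schubert filtrations}
\label{sec:positive}

It remains to assemble the results above.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  If $\eta_1>n-k$, then $S_{\eta'}\cQ^*=0$. So only admissible shapes contribute to \eqref{e:schurcx}, and Theorem~\ref{thm:vanishing} gives $H^{>0}(\Pi,\cK_\nu)=0$ for every positroid variety $\Pi\subseteq\Gr(k,n)$. The pullback of $\cK_\nu$ to $\cX$ is $\cL(K)$, where $K^*=S_\nu V/S_\nu V_k$. By Theorem~\ref{thm:KLS}(iii) and Proposition~\ref{prop:criterion}, $D_\beta\otimes K^*$ has an atom filtration.

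  Now let $M=D_\beta\otimes S_\nu V_k$ and $E=V(\lambda)\otimes S_\nu V$, where $D_\beta\subseteq V(\lambda)$. Then $E/M$ is an extension of $(V(\lambda)/D_\beta)\otimes S_\nu V$ by $D_\beta\otimes K^*$. Both have atom filtrations, so Lemma~\ref{lem:polo} applies.
\end{proof}

\subsection{Failure of the expansion}
\label{sec:negative}

For a $T$-equivariant sheaf $\cE$ on $\Pi$, put
\[ \chi(\Pi,\cE)=\sum_i(-1)^i\ch H^i(\Pi,\cE)^* . \]
With this convention, $\chi(\Gr(k,n),S_\nu\cS^*)=s_\nu(x_1,\ldots,x_n)$ when $\nu$ has at most $k$ rows.

\begin{lemma}
  Fix $\nu,k,n$, and suppose an expansion \eqref{e:claim} exists for every $\beta$. Then for all positroid varieties $\Pi\subseteq\Pi'$ in $\Gr(k,n)$, the difference $\chi(\Pi',S_\nu\cS^*)-\chi(\Pi,S_\nu\cS^*)$ has nonnegative coefficients.
  \label{lem:monotone}
\end{lemma}

\begin{proof}
  In $K_B(\cX)=K_T(\cX)$, the classes of the sheaves $\cO_{X_v}(-\partial X_v)$ form the basis dual to the classes of the $\cO_{X^v}$ \cite{GK08}. So for $M=S_\nu V_k^*$,
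  \[ [\cL(M)\otimes\cO_{X_u}]=\sum_v[N_v\otimes\cO_{X_v}(-\partial X_v)],\qquad
     N_v=\sum_i(-1)^iH^i(X_u\cap X^v,\cL(M)). \]
  Regard this as an identity of $B\times B$-equivariant sheaves on $G$, and apply $g\mapsto g^{-1}$. This exchanges the operations $\cL(M)\otimes-$ and $M\otimes-$, and gives
  \[ [M\otimes\cO_{X_{u^{-1}}}]=\sum_v[\cL(N_v)\otimes\cO_{X_{v^{-1}}}(-\partial X_{v^{-1}})]. \]
  Choose a partition $\lambda$ whose parts are so large and so far apart that $\lambda+\mu$ is a strict partition whenever $x^\mu$ occurs in some $\ch N_v^*$. Tensor with $L_\lambda$ and apply $\chi$. We find that for each such $\mu$,
  \[ [\atom_{v^{-1}(\lambda+\mu)}]\ \key_{u^{-1}\lambda}\,s_\nu(x_1,\ldots,x_k)=[x^\mu]\ \chi(X_u\cap X^v,S_\nu\cS^*). \]

  In a nonnegative sum of Schubert characters, atom coefficients weakly decrease along $\preceq$. So the right side weakly decreases as $v$ increases. Translation by $w_0$ reverses the variables and exchanges the roles of $u$ and $v$, so the right side also weakly increases with $u$. Now apply Theorem~\ref{thm:KLS}(iii) and (iv).
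\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  We construct $\Pi\subset\Pi'$ violating Lemma~\ref{lem:monotone}. Let $\nu'$ be the conjugate of $\nu$, and choose the following data:
  \[
  \begin{array}{l|c|c|c}
    & m & \mathcal{I} & (n_1,\ldots,n_m)\\ \hline
    \nu\supseteq(2,2,2,2) & 5 & \{123\} & (\nu'_1-2,\ \nu'_2-2,\ 2,1,1)\\
    \nu\supseteq(3,3,3),\ \nu_4\le1 & 6 & \{123,345,561\} & (\nu'_1-1,\ 1,2,1,2,1)
  \end{array}
  \]
  In $\Gr(3,m)$, let $\Pi_0$ be defined by the vanishing of the Pl\"ucker coordinates $p_I$ for $I\in\mathcal{I}$. Let $\Pi_0'$ be defined by the same equations without $p_{123}$. Both are positroid varieties and complete intersections. For $m=6$, their permutations have $(f(1),\ldots,f(6))$ equal to $(3,6,5,8,7,10)$ and $(4,6,5,8,7,9)$.

  Split $[n]$ into consecutive blocks of sizes $n_1,\ldots,n_m$, followed by a possibly empty block, and write $V^*=U_1\oplus\cdots\oplus U_m\oplus U_0$ accordingly. Choose lines $\ell_a\subseteq U_a$ for $1\le a\le m$. For $F_0\in\Pi_0$, the annihilator $F_0^\perp$ may be viewed inside $\ell_1\oplus\cdots\oplus\ell_m$, up to the action of the torus. This defines a $\Pi_0$-bundle over $\prod_a\PP(U_a)$. It maps to $\Gr(k,n)$, where $n-k=m-3$, by taking $F^\perp=F_0^\perp$.

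  Let $\Pi$ be the image, and define $\Pi'$ from $\Pi_0'$ in the same way. The image is cut out by the following conditions: $F^\perp$ has rank $0$ on the last block, rank at most $1$ on every other block, and rank less than $m-3$ on the union of the blocks outside $I$, for each of the relevant sets $I$. These are conditions on cyclic intervals, so $\Pi\subset\Pi'$ are positroid varieties. The maps are birational, since a general $F^\perp$ projects onto each $\ell_a$. All these varieties have rational singularities, so we may compute $\chi$ on the bundles.

  For a partition $y$, put $E_y=\chi(\Pi_0',S_y\cQ^*)-\chi(\Pi_0,S_y\cQ^*)$, written in variables $t_1,\ldots,t_m$. The corresponding difference for $\Pi'$ and $\Pi$ is obtained by replacing $t_a^w$ with $\chi(\PP(U_a),\ell_a^{\otimes w})$. This is $1$ for $w=0$. For $w>0$ it is $(-1)^{n_a-1}h_{w-n_a}$ times the product of the variables in block $a$, where $h_j$ is the complete symmetric polynomial in those variables, and $h_j=0$ for $j<0$. Let $\delta$ be the coefficient of $x_1\cdots x_n$ in $\chi(\Pi',S_\nu\cS^*)-\chi(\Pi,S_\nu\cS^*)$. The $E_y$ are computed below and are polynomials, so \eqref{e:schurcx} gives
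  \begin{equation}
    \delta=\sum_{\eta\subseteq\nu}\#\mathrm{SYT}(\nu/\eta)\sum_{A\subseteq[m]}(-1)^{|A|}\Bigl[\prod_{a\in A}t_a^{n_a}\Bigr]E_{\eta'} .
    \label{e:delta}
  \end{equation}

  We have $E_y=0$ if $y$ has more than $m-3$ parts. Otherwise, writing $t^I=\prod_{a\in I}t_a$, the Koszul complex gives
  \[ E_y=\sum_{123\in J\subseteq\mathcal{I}}(-1)^{|J|-1}\frac{\prod_{I\in J}t^I}{(t_1\cdots t_m)^{|J|}}\
     \chi\bigl(\Gr(3,m),S_{y+(|J|^{m-3})}\cQ^*\bigr). \]
  By Bott's theorem \cite{Wey03}, for $y\ne\varnothing$ the character $\chi(\Gr(3,m),S_y\cQ^*)$ vanishes unless $y_r\ge r+3$ and $y_{r+1}\le r$ for some $r\ge1$. In that case it is $(-1)^r$ times the Schur polynomial of shape $(y_1-3,\ldots,y_r-3,r,r,r,y_{r+1},\ldots)$.

  Let $m=5$. The only nonzero $E_y$ are among
  \[ E_{(y_1,0)}=-t_1t_2t_3\,h_{y_1-3},\qquad
     E_{(y_1,y_2)}=t_1t_2t_3\,s_{(y_1-3,y_2-3,1,1,1)}\quad(y_2\ge4). \]
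  The first contributes to \eqref{e:delta} only if $A\supseteq\{1,2,3\}$. This forces $y_1\ge\nu'_1+\nu'_2-2>\nu_1'$, which is impossible for $y\subseteq\nu'$. The second contributes only if $A=[5]$, and then $y=(\nu'_1,\nu'_2)$ by degree. The coefficient in question is $1$, and its sign is $(-1)^5$. So $\delta=-\#\mathrm{SYT}(\nu/\eta)$, where $\eta$ consists of the first two columns of $\nu$.

  Let $m=6$. Every $y\subseteq\nu'$ has $y_2\le3$, and the only nonzero $E_y$ are among
  \begin{align*}
    E_{(y_1,0,0)}&=-t_1t_2t_3\,h_{y_1-3},\\
    E_{(y_1,3,0)}&=-t_1t_2t_3\,(t_3t_4t_5+t_5t_6t_1)\,h_{y_1-3},\\
    E_{(y_1,3,3)}&=-t_1^2t_2t_3^2t_4t_5^2t_6\,h_{y_1-3}.
  \end{align*}
  A contribution from either of the first two forces $y_1\ge\nu'_1+2$, which is impossible. The third contributes only if $A=[6]$ and $y_1=\nu'_1$, and then the coefficient is $-1$. So $\delta=-\#\mathrm{SYT}(\nu/\eta)$, where $\eta$ consists of the first three columns of $\nu$.

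  In both cases $\delta<0$, and Lemma~\ref{lem:monotone} completes the proof.
\end{proof}

The corollary in the introduction follows at once. For part (4), note that a partition with $\eta_1\le2$ is admissible unless it contains $(2,2,2,2)$.

\subsection{The remaining shapes}
\label{sec:remaining}

A partition that is not admissible and contains neither $(2,2,2,2)$ nor $(3,3,3)$ has the form $(a,b,2,1^c)$ with $b\ge3$. The smallest is $(3,3,2)$. Theorem~\ref{thm:A} covers these shapes when $n\le k+2$. We have not been able to decide them in general, but we expect that Theorem~\ref{thm:B} accounts for every failure.

\begin{conjecture*}
  The module $D_\beta\otimes S_\nu V_k$ has a Schubert filtration for all $k\le n$ and all $\beta$ if and only if $\nu$ contains neither $(2,2,2,2)$ nor $(3,3,3)$.
\end{conjecture*}

By Lemmas~\ref{lem:delete} and~\ref{lem:key}, the conjecture would follow if $\wedge^j\cQ\otimes\cQ^*$ had no higher cohomology on slices for every $j$. Lemma~\ref{lem:onebox} is the case $j=0$.

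\begin{thebibliography}{99}

\bibitem{ABW82}
K.~Akin, D.~Buchsbaum, and J.~Weyman.
\newblock Schur functors and Schur complexes.
\newblock {\em Adv. Math.}, 44:207--278, 1982.

\bibitem{ABCGPT}
N.~Arkani-Hamed, J.~Bourjaily, F.~Cachazo, A.~Goncharov, A.~Postnikov, and J.~Trnka.
\newblock {\em Grassmannian geometry of scattering amplitudes}.
\newblock Cambridge University Press, 2016.

\bibitem{Ass21}
S.~Assaf.
\newblock An insertion algorithm for multiplying Demazure characters by Schur polynomials.
\newblock arXiv:2109.05651.

\bibitem{ADG}
S.~Assaf, A.~Dranowski, and N.~Gonz\'alez.
\newblock Extremal tensor products of Demazure crystals.
\newblock arXiv:2210.10236.

\bibitem{AQ}
S.~Assaf and D.~Quijada.
\newblock Monk's rule for Demazure characters of the general linear group.
\newblock arXiv:1908.08502.

\bibitem{BF}
A.~Berget and A.~Fink.
\newblock Equivariant $K$-theory classes of matrix orbit closures.
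\newblock arXiv:1904.10047.

\bibitem{BC12}
S.~Billey and I.~Coskun.
\newblock Singularities of generalized Richardson varieties.
\newblock {\em Comm. Algebra}, 40:1466--1495, 2012.

\bibitem{Bri03}
M.~Brion.
\newblock Multiplicity-free subvarieties of flag varieties.
\newblock {\em Contemp. Math.}, 331:13--23, 2003.

\bibitem{Bri05}
M.~Brion.
\newblock Lectures on the geometry of flag varieties.
\newblock In {\em Topics in cohomological studies of algebraic varieties}, pages 33--85. Birkh\"auser, 2005.

\bibitem{Eur}
C.~Eur.
\newblock Cohomologies of tautological bundles of matroids.
\newblock arXiv:2307.04813.

\bibitem{GK08}
W.~Graham and S.~Kumar.
\newblock On positivity in $T$-equivariant $K$-theory of flag varieties.
\newblock {\em Int. Math. Res. Not.}, rnn093, 2008.

\bibitem{HLMvW11}
J.~Haglund, K.~Luoto, S.~Mason, and S.~van Willigenburg.
\newblock Refinements of the Littlewood--Richardson rule.
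\newblock {\em Trans. Amer. Math. Soc.}, 363:1665--1686, 2011.

\bibitem{Hod26}
R.~Hodges.
\newblock Counterexamples to the Reiner--Shimozono conjecture and the failure of Schubert filtrations.
\newblock arXiv:2609.28169.

\bibitem{KLS13}
A.~Knutson, T.~Lam, and D.~Speyer.
\newblock Positroid varieties: juggling and geometry.
\newblock {\em Compos. Math.}, 149:1710--1752, 2013.

\bibitem{KLS14}
A.~Knutson, T.~Lam, and D.~Speyer.
\newblock Projections of Richardson varieties.
\newblock {\em J. Reine Angew. Math.}, 687:133--157, 2014.

\bibitem{Kou20}
T.~Kouno.
\newblock Decomposition of tensor products of Demazure crystals.
\newblock {\em J. Algebra}, 546:641--678, 2020.

\bibitem{LS03}
P.~Littelmann and C.~S. Seshadri.
\newblock A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory.
\newblock In {\em Studies in memory of Issai Schur}, pages 155--176. Birkh\"auser, 2003.

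\bibitem{LPW}
T.~{\L}ukowski, M.~Parisi, and L.~Williams.
\newblock The positive tropical Grassmannian, the hypersimplex, and the $m=2$ amplituhedron.
\newblock arXiv:2002.06164.

\bibitem{Mat89}
O.~Mathieu.
\newblock Filtrations of $B$-modules.
\newblock {\em Duke Math. J.}, 59:421--442, 1989.

\bibitem{Mat00}
O.~Mathieu.
\newblock Positivity of some intersections in $K_0(G/B)$.
\newblock {\em J. Pure Appl. Algebra}, 152:231--243, 2000.

\bibitem{Pol89}
P.~Polo.
\newblock Vari\'et\'es de Schubert et excellentes filtrations.
\newblock {\em Ast\'erisque}, 173--174:281--311, 1989.

\bibitem{Pun16}
A.~Y. Pun.
\newblock {\em On decomposition of the product of Demazure atoms and Demazure characters}.
\newblock PhD thesis, University of Pennsylvania, 2016.

\bibitem{Tel00}
C.~Teleman.
\newblock The quantization conjecture revisited.
\newblock {\em Ann. of Math. (2)}, 152:1--43, 2000.

\bibitem{vdK89}
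W.~van~der Kallen.
\newblock Longest weight vectors and excellent filtrations.
\newblock {\em Math. Z.}, 201:19--31, 1989.

\bibitem{vdK93}
W.~van~der Kallen.
\newblock {\em Lectures on Frobenius splittings and $B$-modules}.
\newblock Tata Institute of Fundamental Research, 1993.

\bibitem{Wey03}
J.~Weyman.
\newblock {\em Cohomology of vector bundles and syzygies}.
\newblock Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
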